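\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\uC}{\underline{\mathsf{C}}}
\newcommand{\tB}{\widetilde{\mathsf{B}}}
\newcommand{\tb}{\widetilde{\mathsf{b}}}
\newcommand{\td}{\widetilde{\mathfrak{d}}}
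\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\hD}{\widehat{\triangle}_0}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[The inverse of the $t$-quantized Cartan matrix]
{The inverse of the $t$-quantized Cartan matrix\\ via two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara and Oh expressed the inverse of the $t$-quantized Cartan matrix through
the Coxeter element of an arbitrary Dynkin quiver, and obtained periodicity,
positivity and closed formulae for its coefficients. We give a short proof of this
theorem from elementary properties of root systems. Periodicity and positivity come
from one induction, based on writing the adjacency matrix as a sum of two involutions
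in the Weyl group. We also give short proofs of their three applications to quantum
tori and compatible pairs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{$t$-quantized Cartan matrix $\uC(t)$}
Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra with Cartan
matrix $\sfC=(c_{i,j})_{i,j\in I}$, minimal symmetrizer
$\sfD=\operatorname{diag}(d_i)$, Dynkin diagram $\triangle$ and Coxeter number
$\sfh$. Put $A:=2-\sfC$. Setting $q=1$ in the $(q,t)$-Cartan matrix of
Frenkel--Reshetikhin \cite{FR} gives the \emph{$t$-quantized Cartan matrix}
\[ \uC(t)=t+t^{-1}-A . \]
We study its symmetrized inverse and the Laurent expansion at $t=0$:
\[ \tB(t):=\sfD\,\uC(t)^{-1},\qquad \tB_{i,j}(t)=\sum_{u\in\Z}\tb_{i,j}(u)\,t^u . \]
The main theorem of Kashiwara--Oh \cite{KO} computes the $\tb_{i,j}(u)$ from any
Dynkin quiver, proves their periodicity and positivity, and gives closed formulae.
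The other three theorems in the introduction of \cite{KO} are applications of it.

\subsection{Earlier proofs}
In types $ADE$, Hernandez--Leclerc \cite{HL} obtained the formula by means of the
derived category of a Dynkin quiver; see also \cite{FO,GW} for the specialization
$t=1$ in general type. The proof in \cite{KO} first determines which members of each
Coxeter orbit are positive roots. This is taken from Auslander--Reiten theory in
types $ADE$, and from the fact that the $(\sfh/2)$-th power of a Coxeter element is
a reduced expression of $w_0$ in types $BCFG$. Fujita--Murakami \cite{FM1,FM2} treat
the full $(q,t)$-Cartan matrix, using generalized preprojective algebras and the
action of the braid group lift of $w_0$.

The argument closest to ours is older. For types $ADE$ and the bipartite
orientation, Dorey \cite{Do} identified the same integers with coordinates of roots
and deduced their positivity. He diagonalizes the Cartan matrix, and finds the signs
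of the roots by projecting to the Coxeter plane, using the Perron--Frobenius theorem.

Each of these proofs needs a prior description of the positive roots in a Coxeter
orbit, or of $w_0$ in terms of a Coxeter element. The proof below needs neither.

\subsection{Main results}
The notation is recalled in Section~\ref{sec:Cartan}. The following statement
contains \cite[Theorem 4.7, Corollary 4.8, Proposition 4.9]{KO}, and its last part
gives the closed formulae of \cite[\S4.4]{KO}.

\begin{thmx}[Lemma \ref{lem:P}, Theorems \ref{thm:inv} and \ref{thm:closed},
Corollary \ref{cor:per}]\label{thm:A}
Let $Q=(\triangle,\xi)$ be a Dynkin quiver of any finite type, and let $i,j\in I$.
\begin{enumerate}[{\rm (1)}]
\item We have $\tb_{i,j}(u)=0$ unless $u-1-d(i,j)\in2\Z_{\ge0}$. For all $u\in\Z$,
\[
\tb_{i,j}(u)-\tb_{i,j}(-u)=
\begin{cases}
\bigl(\varpi_i,\tau_Q^{(u+\xi_j-\xi_i-1)/2}\ga^Q_j\bigr)
&\text{if }u+\xi_j-\xi_i-1\in2\Z,\\
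0&\text{otherwise.}
\end{cases}
\]
In particular the right hand side equals $\tb_{i,j}(u)$ when $u\ge0$.
\item We have
\begin{alignat*}{2}
&\tb_{i,j}(u+\sfh)=-\tb_{i,j^*}(u),\quad \tb_{i,j}(u+2\sfh)=\tb_{i,j}(u)
&\quad&(u\ge0),\\
&\tb_{i,j}(\sfh-u)=\tb_{i,j^*}(u)\ge0&&(0\le u\le\sfh),\\
&\tb_{i,j}(2\sfh-u)=-\tb_{i,j}(u)&&(0\le u\le2\sfh).
\end{alignat*}
In particular $\tb_{i,j}(u)\le0$ for $\sfh\le u\le2\sfh$.
\item Let $\pi(i,j)$ be the set of vertices of the path from $i$ to $j$, and let
$\chi_J(t)$ be the principal minor of $\uC(t)$ indexed by $J\subset I$. Then
\[ \tB_{i,j}(t)=\max(d_i,d_j)\,\chi_{I\setminus\pi(i,j)}(t)\big/\chi_I(t). \]
All these minors are evaluated in \S\ref{ssec:explicit}.
\end{enumerate}
\end{thmx}

Part (1) is the expansion of a single matrix identity at $t=0$ and $t=\infty$, and
part (3) is Cramer's rule. The substance lies in (2). The numbers
$\tb_{i,j}(u)/d_i$ are the entries of a Chebyshev polynomial $P_u$ in $A$. Since $A$
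is a sum of two involutions in the Weyl group, the columns of $P_u+P_{u+1}$ are
roots, and $P_u=0$ exactly when $\sfh$ divides $u$. A nonzero nonnegative matrix
commuting with $A$ has no zero column. So nonnegativity passes from $P_u$ to
$P_{u+1}$ until $u=\sfh$, and this forces $P_{\sfh+1}=w_0$. No module category,
eigenvector, reduced expression of $w_0$ or case distinction enters the proofs of
(1) and (2).

We then recover the remaining theorems of \cite{KO}.

\begin{thmx}[Theorem \ref{thm:N}, Proposition \ref{prop:Z}]
For any Dynkin quiver $Q$, the commutation relations of the quantum torus $\calX_q$
are given by inner products of the roots assigned to its generators by the bijection
$\phi_Q$.
\end{thmx}

\begin{thmx}[Theorem \ref{thm:tori}]
The quantum tori $\calT_{\nu,[Q]}$ and $\calX_{q,Q}$ are isomorphic.
\end{thmx}

\begin{thmx}[Theorem \ref{thm:comp}]\label{thm:D}
The pair $(\Lambda^{\tw},B^{\tw})$ is compatible for every finite or infinite
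sequence $\tw$ in $I$.
\end{thmx}

In \cite{KO}, Theorem~\ref{thm:D} is proved for $Q$-adapted sequences. The general
statement is due to Fujita--Hernandez--Oh--Oya \cite[Proposition 1.2]{FHOO}; see also
\cite[Theorem 8.3]{BZ}.

\subsection{Sources of the ideas}
The factorization $\tau_Q=-U^{-1}L$ of \S\ref{ssec:quiver} goes back to Coxeter
\cite{Co} (see also \cite{Ho}), and conjugation by $t^\xi$ appears in
\cite{FM1,FM2}. The involutions $\si_0,\si_1$ are Steinberg's \cite{St}. The identity
$\si_0+\si_1=A$ is classical, as is the equality $x_\sfh=w_0$, which we reprove.
Their alternating products are used by Kostant \cite{Ko}, and, together with
polynomials in the adjacency matrix of a tree, in \cite{CCZZ}. Reading positivity
from the signs of roots is the idea of \cite{Do,HL}. The vanishing for
$u\le d(i,j)$ has a similar direct proof in \cite[\S4.3]{Oh}. At $t=1$, the path
formula (3) is that of Lusztig--Tits \cite{LT}. The computation in
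Theorem~\ref{thm:N} follows \cite{HL,KO}, and the form $\omega$ of
Section~\ref{sec:comp} is the one familiar from the commutation relations of PBW root
vectors. Our contribution is the induction in \S\ref{ssec:pos}, which we have not
seen elsewhere, and the resulting short route to all four theorems.

\begin{convention}
The symbol $\delta(\mathtt P)$ equals $1$ if $\mathtt P$ holds and $0$ if not. For a
matrix, $M\ge0$ means that all entries are nonnegative. We put $\sgn(0)=0$.
\end{convention}

\section{Cartan datum and Dynkin quiver}\label{sec:Cartan}

In this section we fix notation and list the standard facts that will be used.

\subsection{Finite Cartan datum}
Let $\al_i$, $h_i$, $\varpi_i$ be the simple roots, simple coroots and fundamental
weights, with $c_{i,j}=\ang{h_i,\al_j}$. The invariant form on
$V=\bigoplus_i\Q\al_i$ satisfies
\[ (\al_i,\al_j)=d_ic_{i,j},\qquad(\varpi_i,\al_j)=d_i\,\delta(i=j), \]
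where $d_i=1$ for short roots. The diagram $\triangle$ is a tree, and $d(i,j)$ is the
distance in it. We have $A\ge0$, and $A_{i,j}>0$ exactly when $d(i,j)=1$. The matrix
$\sfC$ is invertible. Since $\sfD\sfC$ is symmetric, so is $\tB(t)$.

We identify a matrix $M$ with the endomorphism $\al_j\mapsto\sum_iM_{i,j}\al_i$ of
$V$. Thus $\sfC\mu=\sum_i\ang{h_i,\mu}\al_i$ for $\mu\in V$.

\subsection{Weyl group}
Let $\sfW$ be the Weyl group, generated by the reflections
$s_i\mu=\mu-\ang{h_i,\mu}\al_i$, and let $\Phi^\pm$ be the sets of positive and
negative roots. We use the following facts \cite[Ch.~V, VI]{Bo}.
\begin{enumerate}[{\rm (W1)}]
\item The coordinates of a root in the basis $(\al_i)$ are all $\ge0$ or all $\le0$.
\item The longest element $w_0$ is the only element of $\sfW$ sending every simple
root to a negative root, and $w_0\al_i=-\al_{i^*}$ for an involution $*$ of $I$.
\item The Coxeter elements, that is, the products of all the $s_i$ taken once each,
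are conjugate. By definition, $\sfh$ is their order.
\end{enumerate}
For any sequence $(i_1,i_2,\dots)$ in $I$, put
\[ w_{\le k}:=s_{i_1}\cdots s_{i_k},\qquad w_{\le0}:=1,\qquad
\be_k:=w_{\le k-1}\al_{i_k}. \]
Then $w_{\le l-1}\mu-w_{\le l}\mu=\ang{h_{i_l},\mu}\be_l$, and summation gives
\begin{equation}\label{eq:tel}
w_{\le a}\mu-w_{\le b}\mu=\sum_{a<l\le b}\ang{h_{i_l},\mu}\,\be_l
\qquad(\mu\in V,\ 0\le a\le b).
\end{equation}
One more fact is needed, but only in Sections~\ref{sec:torus} and~\ref{sec:comp}.
\begin{enumerate}[{\rm (W4)}]
\item If $w=s_{i_1}\cdots s_{i_r}$ is reduced, for example if the $i_k$ are distinct,
then $\be_1,\dots,\be_r$ list $\Phi^+\cap w\Phi^-$ without repetition.
\end{enumerate}

\subsection{Dynkin quiver $Q$}
A \emph{Dynkin quiver} $Q=(\triangle,\xi)$ is given by a function
$\xi\colon I\to\Z$ with $|\xi_i-\xi_j|=1$ for adjacent $i,j$. The edge is oriented
$i\to j$ when $\xi_i>\xi_j$. Let $\tau_Q$ be the product of all simple reflections in
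an order in which $s_i$ precedes $s_j$ whenever $i\to j$. Two such products differ
only by commutations. Set
\[ \ga_j^Q:=(1-\tau_Q)\varpi_j . \]
When $Q$ is fixed we write $\tau$ and $\ga_j$.

If $i$ is a source of $Q$, lowering $\xi_i$ by $2$ gives a Dynkin quiver $s_iQ$.
Writing $\tau_Q$ with $s_i$ first, we see that
\begin{equation}\label{eq:source}
\tau_Q\varpi_i=s_i\varpi_i\quad\text{and}\quad s_i\tau_Qs_i=\tau_{s_iQ}.
\end{equation}
A sequence $(i_k)$ is \emph{$Q$-adapted} if each $i_k$ is a source of
$s_{i_{k-1}}\cdots s_{i_1}Q$.

\section{The inverse of the $t$-quantized Cartan matrix}

In this section we prove Theorem~\ref{thm:A}.

\subsection{Chebyshev polynomials}
Define polynomials $P_u$ $(u\in\Z)$ in $A$ by
\begin{equation}\label{eq:rec}
P_0=0,\qquad P_1=1,\qquad P_{u+1}+P_{u-1}=AP_u .
\end{equation}
Then $P_{-u}=-P_u$. We set $\eta_{i,j}(u):=d_i(P_u)_{i,j}\in\Z$, an odd function of
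$u$.

\begin{lemma}\label{lem:P}
We have $\tb_{i,j}(u)=\delta(u\ge0)\,\eta_{i,j}(u)$. Moreover $\eta_{i,j}(u)=0$
unless $|u|-1-d(i,j)\in2\Z_{\ge0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $\uC(t)\sum_{u\ge0}P_ut^u=1$. For $u\ge1$, the matrix $P_u$ is a
combination of $A^{u-1},A^{u-3},\dots$, and $(A^k)_{i,j}\neq0$ requires a walk of
length $k$ from $i$ to $j$ in the tree $\triangle$.
\end{proof}

\subsection{Computation via Dynkin quivers}\label{ssec:quiver}

\begin{theorem}\label{thm:inv}
For any Dynkin quiver $Q$ and $i,j\in I$, we have
\begin{equation}\label{eq:res}
\tB_{i,j}(t)=t^{1+\xi_i-\xi_j}\bigl(\varpi_i,(1-t^2\tau)^{-1}\ga_j\bigr).
\end{equation}
Consequently, as formal series,
\begin{equation}\label{eq:inv}
\sum_{u\in\Z}\eta_{i,j}(u)\,t^u
=\sum_{k\in\Z}(\varpi_i,\tau^k\ga_j)\,t^{2k+1+\xi_i-\xi_j}.
\end{equation}
\end{theorem}

\begin{proof}
Number $I=\{1,\dots,n\}$ so that $\xi_1\ge\dots\ge\xi_n$. Then
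$\tau=s_1\cdots s_n$. Write $\sfC=U+L$, with $U$ upper and $L$ lower unitriangular,
and let $t^\xi:=\operatorname{diag}(t^{\xi_i})$. Adjacent vertices $k<j$ satisfy
$\xi_k=\xi_j+1$, so
\[ t\cdot t^{-\xi}\,\uC(t)\,t^{\xi}=U+t^2L . \]
Let $G$ be the matrix with $G\al_j=\ga_j$. We apply \eqref{eq:tel} to the sequence
$(1,\dots,n)$ with $a=0$. The choice $\mu=\varpi_j$, $b=n$ gives $\ga_j=\be_j$. The
choices $\mu=\al_j$ with $b=j-1$ and with $b=n$ then give
\[ \al_j=\ga_j+\sum_{k<j}c_{k,j}\ga_k,\qquad (1-\tau)\al_j=\sum_kc_{k,j}\ga_k . \]
That is, $GU=1$ and $G\sfC=1-\tau$. Hence $G(U+t^2L)=1-t^2\tau$, and
\[ \uC(t)^{-1}=t\cdot t^\xi(1-t^2\tau)^{-1}G\,t^{-\xi}. \]
This is \eqref{eq:res}.

The expansions of $(1-t^2\tau)^{-1}$ at $0$ and at $\infty$ are
$\sum_{k\ge0}t^{2k}\tau^k$ and $-\sum_{k<0}t^{2k}\tau^k$. Since
$\tB(t)=\tB(t^{-1})$, those of $\tB_{i,j}(t)$ are $\sum_u\tb_{i,j}(u)t^u$ and
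$\sum_u\tb_{i,j}(-u)t^u$. Subtracting the two expansions of \eqref{eq:res} and using
Lemma~\ref{lem:P}, we obtain \eqref{eq:inv}.
\end{proof}

Lemma~\ref{lem:P} and \eqref{eq:inv} prove Theorem~\ref{thm:A}\,(1).

\subsection{Periodicity and positivity}\label{ssec:pos}
Split $I=I_0\sqcup I_1$ so that every edge joins $I_0$ to $I_1$. For $e=0,1$, let
$E_e$ be the coordinate projection of $V$ onto the span of the $\al_i$ with
$i\in I_e$. The reflections indexed by $I_e$ commute, and their product is the
involution
\[ \si_e:=\prod_{i\in I_e}s_i=1-E_e\sfC . \]
Therefore
\begin{equation}\label{eq:sum}
\si_0+\si_1=A,\qquad\text{and}\qquad \si_0-\si_1=(E_1-E_0)\sfC\ \text{ is invertible.}
\end{equation}
For $u\ge0$, consider the alternating products with $u$ factors
\[ x_u:=\cdots\si_0\si_1\si_0,\qquad y_u:=\cdots\si_1\si_0\si_1 . \]

\begin{lemma}\label{lem:key}
For $u\ge0$ and $j\in I$, the following hold.
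\begin{enumerate}[{\rm (i)}]
\item $x_u=P_{u+1}-P_u\si_1$ and $y_u=P_{u+1}-P_u\si_0$.
\item $(P_u+P_{u+1})\al_j$ is a root.
\item $P_u=0$ if and only if $\sfh$ divides $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $u\ge1$, left multiplication by one of $\si_0,\si_1$ lengthens $x_u$, and
left multiplication by the other cancels its first factor. Hence
$Ax_u=x_{u+1}+x_{u-1}$ by \eqref{eq:sum}. So both sides of the first formula satisfy
the same recursion, and they agree for $u=0,1$. The second formula is symmetric.

(ii) If $j\in I_1$, then $\si_1\al_j=-\al_j$, so the vector is $x_u\al_j$. If
$j\in I_0$, it is $y_u\al_j$.

(iii) By (i), $x_u-y_u=P_u(\si_0-\si_1)$. So $P_u=0$ if and only if
$x_u^{-1}y_u=(\si_0\si_1)^u$ is the identity. The Coxeter element $\si_0\si_1$ has
order $\sfh$.
\end{proof}

\begin{theorem}\label{thm:pos}
We have $P_u\ge0$ for $0\le u\le\sfh$, and $P_{u+\sfh}=P_uw_0$ for all $u\in\Z$.
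\end{theorem}

\begin{proof}
We have $P_0=0$ and $P_1=1$. Let $1\le u<\sfh$ and suppose that $P_u\ge0$.

First, $P_u$ has no zero column. Indeed, if $P_u\al_j=0$, then
\[ 0=AP_u\al_j=P_uA\al_j=\sum_kA_{k,j}\,P_u\al_k . \]
All terms are nonnegative, so $P_u\al_k=0$ for every neighbour $k$ of $j$. As
$\triangle$ is connected, $P_u=0$, contrary to Lemma~\ref{lem:key}\,(iii).

By the parity condition in Lemma~\ref{lem:P}, the vectors $P_u\al_j$ and
$P_{u+1}\al_j$ involve disjoint sets of simple roots. Their sum is a root by
Lemma~\ref{lem:key}\,(ii), and it has a positive coordinate coming from $P_u\al_j$.
By (W1) all its coordinates are nonnegative. Thus $P_{u+1}\ge0$, and the first
assertion follows by induction.

Since $P_\sfh=0$, we have $x_\sfh=P_{\sfh+1}=-P_{\sfh-1}$. This element of $\sfW$
has nonpositive entries, so it is $w_0$ by (W2). Hence $P_{u+\sfh}$ and $P_uw_0$
agree for $u=0,1$, and both satisfy the recursion in \eqref{eq:rec}.
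\end{proof}

\begin{corollary}\label{cor:per}
Theorem~{\rm\ref{thm:A}\,(2)} holds.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:pos} says that $\eta_{i,j}\ge0$ on $[0,\sfh]$ and
$\eta_{i,j}(u+\sfh)=-\eta_{i,j^*}(u)$ for all $u\in\Z$. Applying the latter twice
gives the period $2\sfh$. Replacing $u$ by $-u$ in these two identities gives the
two reflection formulae, because $\eta_{i,j}$ is odd. Finally
$\tb_{i,j}=\eta_{i,j}$ on $\Z_{\ge0}$.
\end{proof}

\subsection{Explicit computation}\label{ssec:explicit}
Put $N_{i,j}:=\chi_{I\setminus\pi(i,j)}(t)$, with $\chi_\emptyset=1$.

\begin{theorem}\label{thm:closed}
For all $i,j\in I$, we have $\tB_{i,j}(t)=\max(d_i,d_j)\,N_{i,j}/\chi_I$.
\end{theorem}

\begin{proof}
By Cramer's rule,
\[ \chi_I\cdot(\uC(t)^{-1})_{i,j}
=\sum_{\rho(j)=i}\sgn(\rho)\prod_{k\ne j}\uC(t)_{k,\rho(k)}, \]
where $\rho$ runs over permutations of $I$. In a nonzero term, the cycle of $\rho$
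through $j$ follows the unique path $i=k_0,k_1,\dots,k_r=j$. Its sign $(-1)^r$
cancels the signs of the $r$ entries $-A_{k_{m-1},k_m}$. Summing over the rest of
$\rho$ gives $A_{k_0,k_1}\cdots A_{k_{r-1},k_r}N_{i,j}$.

For adjacent $k,l$ we have $A_{k,l}=\max(1,d_l/d_k)$. At most one edge of
$\triangle$ joins vertices with different $d_k$, so $d_k$ is monotone along the path.
Hence $d_iA_{k_0,k_1}\cdots A_{k_{r-1},k_r}=\max(d_i,d_j)$.
\end{proof}

We now evaluate the minors, with vertices numbered as in \cite{Bo,KO}. Put
\[ [m]:=\frac{t^m-t^{-m}}{t-t^{-1}},\qquad \{m\}:=t^m+t^{-m},\qquad
\varepsilon_m:=[2][m]-[3][m-3]. \]
The minor $\chi_J$ is multiplicative over the components of $J$. Expanding along a
leaf $k\in J$ with neighbour $l\in J$ gives
$\chi_J=[2]\chi_{J\setminus k}-A_{k,l}A_{l,k}\,\chi_{(J\setminus k)\setminus l}$.
Both $[m]$ and $\{m\}$ satisfy $f_{m+1}=[2]f_m-f_{m-1}$, so we obtain
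\[
\begin{array}{c|cccccc}
J&A_m&B_m,\ C_m&D_m&E_m&F_4&G_2\\ \hline
\chi_J&[m+1]&\{m\}&[2]\{m-1\}&\varepsilon_m&\{4\}-1&\{2\}-1
\end{array}
\]
For $E_m$ one expands along the leaf $2$. The table includes the degenerate cases
$B_1=C_1=A_1$, $D_2=A_1\sqcup A_1$, $D_3=A_3$, $E_3=A_1\sqcup A_2$, $E_4=A_4$ and
$E_5=D_5$.

The formulae of \cite{KO} are stated for
$\td_{i,j}(t):=\sum_{u=0}^{\sfh-1}\tb_{i,j}(u)t^u$. By Corollary~\ref{cor:per},
\begin{equation}\label{eq:td}
\td_{i,j}(t)=\tB_{i,j}(t)+t^\sfh\,\tB_{i,j^*}(t).
\end{equation}
Deleting $\pi(i,j)$ from the diagram and reading the table yields the following list.
By symmetry we assume $i\le j$.

\subsubsection{Type $A_n$}
Here $\sfh=n+1$, $j^*=\sfh-j$ and $\tB_{i,j}=[i][j^*]/[\sfh]$. Using also the
symmetry $(i,j)\mapsto(j^*,i^*)$, we may assume $i\le j^*$. Then \eqref{eq:td} gives
\[ \td_{i,j}=[i]\,\frac{[\sfh-j]+t^\sfh[j]}{[\sfh]}=t^j[i]. \]

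\subsubsection{Types $B_n$ and $C_n$}
Here $\sfh=2n$ and $*=\mathrm{id}$, so $\td_{i,j}=t^n\{n\}\tB_{i,j}$. Thus
\[ \td_{i,j}=\max(d_i,d_j)\,t^n[i]\{n-j\}\quad(j<n),\qquad
\td_{i,n}=\max(d_i,d_n)\,t^n[i]. \]

\subsubsection{Type $D_{n+1}$}
Here $\sfh=2n$, and $*$ fixes $1,\dots,n-1$. We get
\[ \td_{i,j}=t^n[i]\{n-j\}\quad(j<n),\qquad \td_{i,j}=t^n[i]\quad(i<n\le j). \]
The remaining entries are $\tB_{n,n}=\tB_{n+1,n+1}=[n+1]/([2]\{n\})$ and
$\tB_{n,n+1}=[n-1]/([2]\{n\})$. Modulo $t^{2n}$ they are $t/(1-t^4)$ and
$t^3/(1-t^4)$. Hence
\[ \td_{n,n}=\td_{n+1,n+1}=\sum_{s=1}^{\lfloor(n+1)/2\rfloor}t^{4s-3},\qquad
\td_{n,n+1}=\sum_{s=1}^{\lfloor n/2\rfloor}t^{4s-1}. \]

\subsubsection{Types $E_n$, $n=6,7,8$}
We have $\tB_{i,j}=N_{i,j}/\varepsilon_n$, where
\begin{align*}
N_{1,1}&=[2]\{n-2\},&N_{1,2}&=[n-3],&N_{1,3}&=[n-1],\\
N_{2,2}&=[n],&N_{2,3}&=[2][n-3],&N_{3,3}&=[2][n-1],
\end{align*}
and $N_{i,j}=g_i\,[n+1-j]$ for $j\ge4$, with $g_1=[2]$, $g_2=[3]$, $g_3=[2]^2$ and
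$g_i=\varepsilon_{i-1}$ for $i\ge4$. Since
$(\{2\}-1)\varepsilon_7=\{9\}$ and $(\{7\}-\{5\}+\{3\})\varepsilon_8=\{15\}$,
formula \eqref{eq:td} becomes
\[
\td_{i,j}=
\begin{cases}
(N_{i,j}+t^{12}N_{i,j^*})/\varepsilon_6&\text{for }E_6,\\
t^9(\{2\}-1)\,N_{i,j}&\text{for }E_7,\\
t^{15}(\{7\}-\{5\}+\{3\})\,N_{i,j}&\text{for }E_8.
\end{cases}
\]

\subsubsection{Types $F_4$ and $G_2$}
For $F_4$, we have $\td_{i,j}=\max(d_i,d_j)\,t^6\{2\}N_{i,j}$ with
\begin{gather*}
N_{1,1}=N_{4,4}=\{3\},\quad N_{2,2}=N_{3,3}=[2][3],\quad N_{1,2}=N_{3,4}=[3],\\
N_{2,3}=[2]^2,\quad N_{1,3}=N_{2,4}=[2],\quad N_{1,4}=1 .
\end{gather*}
For $G_2$, we have $\td_{i,i}=d_i\,t^3[2]^2$ and $\td_{1,2}=3t^3[2]$.

\smallskip
This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
The arXiv version of \cite{KO} has a few misprints in these lists. For instance,
$\td_{5,7}=t^3+t^7+t^9+t^{11}+t^{15}$ in type $E_7$, and the coefficient of $t^{15}$
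in $\td_{2,5}$ is $2$ in type $E_8$. In type $D_{n+1}$ with $i<n$, the entry
$\td_{i,n+1}$ equals $\td_{i,n}$.
\end{remark}

\section{Quantum torus associated with a Dynkin diagram}\label{sec:torus}

In this section we deduce the commutation relations of $\calX_q$ from
Theorem~\ref{thm:inv}. Fix a Dynkin quiver $Q$, and put
$\hD:=\{(i,p)\in I\times\Z\mid p-\xi_i\in2\Z\}$.

\subsection{The bijection $\phi_Q$}
Let $\widehat\tau$ be the permutation of $\Phi^+\times\Z$ sending $(\al,k)$ to
$(\tau\al,k)$ if $\tau\al\in\Phi^+$, and to $(-\tau\al,k-1)$ otherwise. For
$(i,p)\in\hD$, set
\[ \phi_Q(i,p):=\widehat\tau^{\,(\xi_i-p)/2}(\ga_i,0),\qquad
\be_{i,p}:=\tau^{(\xi_i-p)/2}\ga_i . \]
If $\phi_Q(i,p)=(\al,k)$, then $\be_{i,p}=(-1)^k\al$.

\begin{lemma}\label{lem:bij}
The map $\phi_Q\colon\hD\to\Phi^+\times\Z$ is bijective.
\end{lemma}

\begin{proof}
By the proof of Theorem~\ref{thm:inv}, $1-\tau=G\sfC$ is invertible. So each
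$\tau$-orbit of roots sums to zero and contains roots of both signs. Along a
$\widehat\tau$-orbit, the second coordinate therefore decreases by steps $0$ or $1$
and is unbounded in both directions. Thus the orbit is infinite and has a unique
first element with second coordinate $0$. These first elements are the $(\al,0)$ with
$\tau^{-1}\al\in\Phi^-$. By (W4), they are the distinct elements $(\ga_i,0)$.
\end{proof}

\subsection{Commutation relations}
The quantum torus $\calX_q$ of \cite[Definition 5.1]{KO} is the
$\Z[q^{\pm1/2}]$-algebra generated by invertible elements $X_{i,p}$, $(i,p)\in\hD$,
subject to $X_{i,p}X_{j,s}=q^{\calN(i,p;j,s)}X_{j,s}X_{i,p}$. In our notation,
\[ \calN(i,p;j,s):=\eta_{i,j}(|p-s-1|)-\eta_{i,j}(|p-s+1|). \]

\begin{theorem}\label{thm:N}
For $(i,p),(j,s)\in\hD$, we have
\begin{align}
(\be_{i,p},\be_{j,s})&=\eta_{i,j}(p-s+1)-\eta_{i,j}(p-s-1),\label{eq:inner}\\
\calN(i,p;j,s)&=\sgn(s-p)\,(\be_{i,p},\be_{j,s}).\label{eq:N}
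\end{align}
In particular, if $\phi_Q(i,p)=(\al,k)$ and $\phi_Q(j,s)=(\be,l)$, then
\[ \calN(i,p;j,s)=(-1)^{k+l+\delta(p\ge s)}\,\delta\bigl((i,p)\ne(j,s)\bigr)\,(\al,\be). \]
\end{theorem}

\begin{proof}
Put $m=(p-s+\xi_j-\xi_i)/2$. By invariance of the form,
\[ (\be_{i,p},\be_{j,s})=\bigl((1-\tau)\varpi_i,\tau^m\ga_j\bigr)
=(\varpi_i,\tau^m\ga_j)-(\varpi_i,\tau^{m-1}\ga_j), \]
and \eqref{eq:inv} gives \eqref{eq:inner}. As $\eta_{i,j}$ is odd, \eqref{eq:N}
follows. For the last formula, note that \eqref{eq:inner} equals
$2\eta_{i,j}(1)=0$ when $p=s$ and $i\ne j$.
\end{proof}

For monomials $M,M'$, write $MM'=q^{\calN(M,M')}M'M$. The exponent is additive in
each argument. For $(j,s+1)\in\hD$, let
$Z_{j,s}:=X_{j,s-1}X_{j,s+1}\prod_{k\ne j}X_{k,s}^{\,c_{k,j}}$. Up to a power of
$q^{1/2}$, this is the monomial $\widetilde B_{j,s}$ of \cite{KO}.

\begin{proposition}\label{prop:Z}
We have
\begin{align*}
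\calN(X_{i,p},Z_{j,s})&=
\begin{cases}
\pm(\al_i,\al_i)&\text{if $i=j$ and $p=s\pm1$,}\\
0&\text{otherwise,}
\end{cases}\\
\calN(Z_{i,p},Z_{j,s})&=
\begin{cases}
\pm(\al_i,\al_i)&\text{if $i=j$ and $p=s\pm2$,}\\
\pm2(\al_i,\al_j)&\text{if $d(i,j)=1$ and $p=s\pm1$,}\\
0&\text{otherwise.}
\end{cases}
\end{align*}
\end{proposition}

\begin{proof}
By definition $\calN(X_{i,p},Z_{j,s})=f(p-s-1)-f(p-s+1)$, where $f(u)$ is the
$(i,j)$-entry of $\sfD(P_{|u+1|}+P_{|u-1|}-P_{|u|}A)$. By \eqref{eq:rec}, this matrix
is $2\delta(u=0)\sfD$. This proves the first formula. It follows that
$\calN(M,Z_{j,s})$ is $2d_j$ times the exponent of $X_{j,s+1}$ in $M$ minus $2d_j$
times that of $X_{j,s-1}$. Taking $M=Z_{i,p}$ gives the second formula.
\end{proof}

\section{Compatible pairs and the isomorphism of quantum tori}\label{sec:comp}

In this section we express the matrix $\Lambda$ of a sequence as a Gram matrix. Both
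remaining theorems follow from this description.

\subsection{Compatible pairs}
Let $\tw=(i_k)_{k\in K}$ be any sequence in $I$, where $K=\{1,\dots,r\}$ or
$K=\Z_{>0}$. Let $k^+$ be the next position after $k$ carrying the letter $i_k$, or
$\infty$ if there is none. Put $K_e:=\{k\in K\mid k^+<\infty\}$. The skew-symmetric
$K\times K$ matrix $\Lambda=\Lambda^{\tw}$ and the $K\times K_e$ matrix $B=B^{\tw}$
are defined by
\begin{gather*}
\Lambda_{a,b}=(\varpi_{i_a}-w_{\le a}\varpi_{i_a},\ \varpi_{i_b}+w_{\le b}\varpi_{i_b})
\qquad(a<b),\\
B_{a,b}=
\begin{cases}
1&\text{if }b=a^+,\\
-1&\text{if }a=b^+,\\
c_{i_a,i_b}&\text{if }a<b<a^+<b^+,\\
-c_{i_a,i_b}&\text{if }b<a<b^+<a^+,\\
0&\text{otherwise.}
\end{cases}
\end{gather*}
On the free abelian group with basis $(\bfe_k)_{k\in K}$, define a skew form $\omega$
and a second basis $(\bfm_a)_{a\in K}$ by
\[ \omega(\bfe_k,\bfe_l):=\sgn(k-l)\,(\be_k,\be_l),\qquad
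\bfm_a:=\sum_{k\le a,\ i_k=i_a}\bfe_k . \]

\begin{lemma}\label{lem:omega}
Fix $k\in K$. Put $\epsilon_c=1$ for $c<k$ and $\epsilon_c=-1$ for $c\ge k$. For any
weight $\mu$ and $0\le a\le b$, we have
\[ \omega\Bigl(\bfe_k,\sum_{a<l\le b}\ang{h_{i_l},\mu}\bfe_l\Bigr)
=\bigl(\be_k,\ \epsilon_aw_{\le a}\mu-\epsilon_bw_{\le b}\mu\bigr). \]
\end{lemma}

\begin{proof}
By telescoping, we may assume $a=b-1$. If $b\ne k$, the claim is \eqref{eq:tel}. If
$b=k$, the left hand side is $0$, and the right hand side is
$(\al_{i_k},\mu+s_{i_k}\mu)=0$.
\end{proof}

\begin{theorem}\label{thm:comp}
We have $\Lambda_{a,b}=\omega(\bfm_a,\bfm_b)$ for $a,b\in K$, and
\[ (\Lambda B)_{a,b}=-2d_{i_a}\,\delta(a=b)\qquad(a\in K,\ b\in K_e). \]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:omega} with $\mu=\varpi_{i_b}$ gives
$\omega(\bfe_k,\bfm_b)=(\be_k,\varpi_{i_b}+w_{\le b}\varpi_{i_b})$ for $k\le b$. For
$a<b$, sum over the $k\le a$ with $i_k=i_a$. By \eqref{eq:tel}, the result is
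$\Lambda_{a,b}$.

Let $b\in K_e$ and $i=i_b$. We claim that
\[ \sum_aB_{a,b}\bfm_a=-\mathbf y,\qquad\text{where}\quad
\mathbf y:=\bfe_b+\bfe_{b^+}+\sum_{b<l<b^+}c_{i_l,i}\,\bfe_l . \]
The positions carrying the letter $i$ contribute $-\bfe_b-\bfe_{b^+}$. A letter
$j\ne i$ contributes only if it occurs between $b$ and $b^+$. In that case it
contributes $c_{j,i}(\bfm_{a'}-\bfm_{a''})$, where $a'$ and $a''$ are its last
positions before $b$ and before $b^+$, and $\bfm_{a'}=0$ if $a'$ does not exist. This
proves the claim.

Now apply Lemma~\ref{lem:omega} with $\mu=\al_i$ to the range $b<l\le b^+-1$. Since
$w_{\le b}\al_i=-\be_b$ and $w_{\le b^+-1}\al_i=\be_{b^+}$, we get
\begin{align*}
\omega(\bfe_k,\mathbf y)
&=\bigl(\sgn(k-b)-\epsilon_b\bigr)(\be_k,\be_b)
+\bigl(\sgn(k-b^+)-\epsilon_{b^+-1}\bigr)(\be_k,\be_{b^+})\\
&=2d_i\bigl(\delta(k=b)-\delta(k=b^+)\bigr).
\end{align*}
Hence $(\Lambda B)_{a,b}=-\omega(\bfm_a,\mathbf y)=-2d_i\,\delta(a=b)$.
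\end{proof}

\subsection{$Q$-adapted sequences}
Suppose that $\tw$ is $Q$-adapted. Let $\xi^{(k)}$ be the height function of
$Q_k:=s_{i_k}\cdots s_{i_1}Q$, and put $p_k:=\xi^{(k-1)}_{i_k}$. At the successive
occurrences of a letter $i$, the values of $p_k$ are $\xi_i,\xi_i-2,\dots$.

\begin{lemma}\label{lem:adapted}
We have $\be_k=\be_{i_k,p_k}$ and $\omega(\bfe_k,\bfe_l)=\calN(i_k,p_k;i_l,p_l)$.
\end{lemma}

\begin{proof}
Let $i=i_k$. By \eqref{eq:source}, $w_{\le k-1}\tau_{Q_{k-1}}=\tau\,w_{\le k-1}$ and
$s_i\varpi_i=\tau_{Q_{k-1}}\varpi_i$. Therefore
$w_{\le k}\varpi_i=\tau\,w_{\le k-1}\varpi_i$. The other letters fix $\varpi_i$, so
$w_{\le k-1}\varpi_i=\tau^{(\xi_i-p_k)/2}\varpi_i$. It follows that
$\be_k=(1-\tau)w_{\le k-1}\varpi_i=\be_{i,p_k}$.

For the second formula, we may assume $k<l$. If $p_k>p_l$, it is \eqref{eq:N}.
Otherwise
\[ p_k\le p_l\le\xi^{(k)}_{i_l}\le\xi^{(k)}_{i_k}+d(i_k,i_l)=p_k-2+d(i_k,i_l). \]
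Then $|p_k-p_l\pm1|<d(i_k,i_l)$. By Lemma~\ref{lem:P} and \eqref{eq:inner}, both sides
vanish.
\end{proof}

Now let $\tw$ be any $Q$-adapted reduced word for $w_0$. The torus $\calT_{\nu,[Q]}$
of \cite[\S6.3]{KO} is the $\Z[\nu^{\pm1/2}]$-algebra generated by invertible elements
$Y_\al$, $\al\in\Phi^+$, subject to
$Y_{\be_a}Y_{\be_b}=\nu^{\Lambda_{a,b}}Y_{\be_b}Y_{\be_a}$. The torus $\calX_{q,Q}$ is
the subalgebra of $\calX_q$ generated by the $X_{i,p}^{\pm1}$ with
$(i,p)\in(\Gamma_Q)_0:=\phi_Q^{-1}(\Phi^+\times\{0\})$.

\begin{theorem}\label{thm:tori}
There is an isomorphism $\calT_{\nu,[Q]}\to\calX_{q,Q}$ such that
$\nu^{1/2}\mapsto q^{1/2}$ and
\[ Y_\al\longmapsto q^{n_\al}X_{i,p}X_{i,p+2}\cdots X_{i,\xi_i}
\qquad\text{when }\phi_Q(i,p)=(\al,0). \]
Here the $n_\al\in\frac12\Z$ are arbitrary. In particular, one may take the
bar-invariant normalization of \cite[\S6.4]{KO}.
\end{theorem}

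\begin{proof}
By (W4), the roots $\be_k=\be_{i_k,p_k}$ list $\Phi^+$. Since they are all positive,
the definition of $\widehat\tau$ gives $\phi_Q(i_k,p_k)=(\be_k,0)$, by induction on
the occurrences of each letter. By Lemma~\ref{lem:bij}, $k\mapsto(i_k,p_k)$ is then a
bijection $K\to(\Gamma_Q)_0$. So, by Lemma~\ref{lem:adapted}, $\calX_{q,Q}$ is the
quantum torus of the lattice $\bigoplus_k\Z\bfe_k$ with the form $\omega$. The
proposed image of $Y_{\be_a}$ is a monomial with exponent $\bfm_a$. The $\bfm_a$ form
a basis of this lattice, and their Gram matrix is $\Lambda$ by
Theorem~\ref{thm:comp}.
\end{proof}

\begin{thebibliography}{CCZZ}

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster algebras},
Adv. Math. \textbf{195} (2005), 405--455.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI},
Hermann, Paris, 1968.

\bibitem[CCZZ]{CCZZ} D.~Cai, Z.~Chen, J.~Zeng and X.-D.~Zhang, \emph{Polynomial
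positivity cones for Coxeter roots and walks in trees}, arXiv:2609.11323.

\bibitem[Co]{Co} H.~S.~M.~Coxeter, \emph{The product of the generators of a finite
group generated by reflections}, Duke Math. J. \textbf{18} (1951), 765--782.

\bibitem[Do]{Do} P.~Dorey, \emph{Partition functions, intertwiners and the Coxeter
element}, arXiv:hep-th/9205040.

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{Deformations of
$\mathcal W$-algebras associated to simple Lie algebras}, Comm. Math. Phys.
\textbf{197} (1998), 1--32.

\bibitem[FHOO]{FHOO} R.~Fujita, D.~Hernandez, S.-j.~Oh and H.~Oya, \emph{Isomorphisms
among quantum Grothendieck rings and cluster algebras}, arXiv:2304.02562.

\bibitem[FM1]{FM1} R.~Fujita and K.~Murakami, \emph{Deformed Cartan matrices and
generalized preprojective algebras I: Finite type}, arXiv:2109.07985.

\bibitem[FM2]{FM2} R.~Fujita and K.~Murakami, \emph{Deformed Cartan matrices and
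generalized preprojective algebras II: General type}, arXiv:2302.14315.

\bibitem[FO]{FO} R.~Fujita and S.-j.~Oh, \emph{Q-data and representation theory of
untwisted quantum affine algebras}, arXiv:2007.03159.

\bibitem[GW]{GW} S.~Gautam and C.~Wendlandt, \emph{Poles of finite-dimensional
representations of Yangians}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem[HL]{HL} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and
derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem[Ho]{Ho} R.~B.~Howlett, \emph{Coxeter groups and $M$-matrices}, Bull. London
Math. Soc. \textbf{14} (1982), 137--141.

\bibitem[KO]{KO} M.~Kashiwara and S.-j.~Oh, \emph{The $(q,t)$-Cartan matrix
specialized at $q=1$ and its applications}, Math. Z. \textbf{303} (2023). Statement
numbers refer to the arXiv version.

\bibitem[Ko]{Ko} B.~Kostant, \emph{The McKay correspondence, the Coxeter element and
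representation theory}, Ast\'erisque, hors s\'erie (1985), 209--255.

\bibitem[LT]{LT} G.~Lusztig and J.~Tits, \emph{The inverse of a Cartan matrix}, An.
Univ. Timi\c{s}oara Ser. \c{S}tiin\c{t}. Mat. \textbf{30} (1992), 17--23.

\bibitem[Oh]{Oh} S.-j.~Oh, \emph{Folding of $d$-invariants via $F$-invariants with
applications to quiver Hecke KR-modules}, arXiv:2611.20611.

\bibitem[St]{St} R.~Steinberg, \emph{Finite reflection groups}, Trans. Amer. Math.
Soc. \textbf{91} (1959), 493--504.

\end{thebibliography}

\end{document}
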